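# Ground states of fractional Schrödinger equations with rough potentials and Berestycki–Lions nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secchi proved that $(-\Delta)^su+V(x)u=f(u)$ has a ground state when $V$ is a $C^1$ potential well and $f$ satisfies the Ambrosetti–Rabinowitz and Nehari conditions. Later results keep either a global structure condition on $f$ or a condition on $x\cdot\nabla V$. We remove both at once. The well may be merely measurable, with any rate of convergence at infinity, and $f$ is a continuous Berestycki–Lions nonlinearity satisfying $tf(t)>2F(t)$ at one specified point. Even this condition can be dropped under mild decay of the well. The main tool is a sharp Pohozaev inequality for supersolutions that involves no derivative of the potential.

## 1. Introduction

Let $0<s\le1$, $N>2s$, $2^*=2N/(N-2s)$ and $L=(-\Delta)^s$. We study positive solutions of
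$$Lu+V(x)u=f(u),\qquad u\in H^s(\mathbb R^N).\tag{1}$$
Put $F(t)=\int_0^tf$ and
$$[u]^2=\int|\xi|^{2s}|\hat u|^2,\qquad \|u\|^2=[u]^2+\int Vu^2,\qquad J(u)=\tfrac12\|u\|^2-\int F(u).$$
Our standing hypotheses are the following.

* **(V)** $V\in L^\infty$, $V(x)\to m>0$ as $|x|\to\infty$, and $\inf\operatorname{spec}(L+V)>0$. If $N=1$, also $V\le m$.
* **(F1)** $f\in C(\mathbb R)$ vanishes on $(-\infty,0]$, $f(t)=o(t)$ as $t\to0$, and $f(t)=o(t^{2^*-1})$ as $t\to\infty$. If $s=1$, also $f(t)\ge-Ct$ for $t\ge0$.
* **(F2)** $G(t):=F(t)-\frac m2t^2$ is positive somewhere.

By (V), $\|\cdot\|$ is an equivalent norm on $H^s$. The mountain pass level is
$$c=\inf\Big\{\max_{[0,1]}J\circ\gamma:\ \gamma\in C([0,1],H^s),\ \gamma(0)=0,\ J(\gamma(1))<0\Big\}.$$
We write $J^\infty$ and $c_\infty$ for the same objects with $V\equiv m$. A *ground state* is a solution of least energy among all nonzero solutions.

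### Previous results

For constant $V$, conditions of type (F1)–(F2) suffice, by Berestycki–Lions [BL] and, in the fractional case, Chang–Wang [CW]. For nonconstant $V$, the results we know fall into two groups.

**Global conditions on $f$.** Following Rabinowitz [R], Secchi [S1, Section V] proved that either $c$ is a critical value or $c\ge c_\infty$. He deduced existence for wells $V\le m$, $V\not\equiv m$, and for potentials $V(\varepsilon x)$ with $V(0)<m$ and $\varepsilon$ small. He assumed $V,f\in C^1$, the Ambrosetti–Rabinowitz condition $0<\mu F(t)\le tf(t)$ with $\mu>2$, and that $f(t)/t$ is increasing. Ji [Ji, Theorem 1.4] treated continuous wells when $f(t)/t$ is nondecreasing and $F(t)/t^2\to\infty$. For asymptotically linear $f$ and $s=1$, see [JT1].

**Conditions on $\nabla V$.** For $s=1$ and $V\le m$, Jeanjean–Tanaka [JT2] allowed any subcritical $f\ge0$ with $f(t)/t\to\infty$, provided $|x||\nabla V|\le\varphi^2$ for some $\varphi\in L^2\cap W^{1,\infty}$. Tang–Chen [TC, Theorem 1.5] allowed Berestycki–Lions nonlinearities, provided $x\cdot\nabla V\le\theta(N-2)^2/(2|x|^2)$ with $\theta<1$. The fractional versions of this method in [S2] (radial potentials) and [AF] (critical growth) require $(x\cdot\nabla V)_+$ to be small in $L^{N/2s}$.

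### New results

Let $\zeta$ be the first positive zero of $G$, and let $\sigma=\min\{1,2s\}$.

**Theorem 1.** *Assume* (V), (F1), (F2) *and at least one of the following:*

* **(A)** $\zeta f(\zeta)>2F(\zeta)$;
* **(B)** $V\le m$ *and* $|\{m-V>\tau\}|=o(\tau^{-N/\sigma})$ *as* $\tau\downarrow0$.

*Then $0<c\le c_\infty$. If $c<c_\infty$, then $c$ is a critical value of $J$, and (1) has a positive ground state. The inequality $c<c_\infty$ holds*

1. *whenever $V\le m$ and $V\not\equiv m$;*
2. *for the potential $V(\varepsilon x)$ with $\varepsilon$ small, if $\inf V>0$ and $V(x_0)<m$ at some point $x_0$ of continuity of $V$.*

Let $Q(t)=2F(t)/t^2$. Then $\zeta$ is the first point where $Q=m$, so $Q'(\zeta)\ge0$ always holds. Condition (A) says only that $Q'(\zeta)\ne0$. It follows from the Ambrosetti–Rabinowitz condition, and also from monotonicity of $f(t)/t$. Since $Q\in C^1(0,\infty)$, Sard's theorem gives the following.

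**Corollary 2.** *Let $f$ satisfy* (F1). *There is a null set $\mathcal N$, depending only on $f$, such that for $m\in(0,\sup Q)\setminus\mathcal N$, equation (1) has a positive ground state for every measurable $V\le m$, $V\not\equiv m$, satisfying* (V).

For example, $f(t)=t_+^p(1+\sin t)$ with $1<p<2^*-1$ satisfies none of the structure conditions above, and its exceptional set is discrete because $Q$ is analytic and tends to infinity. One may take $V=m-\frac m2\mathbf 1_E(x)/\log(e+|x|)$ for any set $E$ of positive measure.

Condition (B) holds if $0\le m-V=o(|x|^{-\sigma})$, or if $0\le m-V\in L^q$ for some $1\le q\le N/\sigma$. For $C^1$ potentials, $m-V(x)=\int_1^\infty x\cdot\nabla V(tx)\,dt$. Hence, when $V\le m$, each gradient condition listed above implies (B), even without its smallness requirement. To our knowledge Theorem 1 is new also for $s=1$.

The gradient conditions come from the Pohozaev identity. We replace that identity by the next theorem. For bounded continuous $U$, define
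$$U^\sharp(x)=\frac1{|S^{N-1}|}\int_{S^{N-1}}\ \sup_{r\in\mathbb R}U(x+r\omega)\,d\omega .$$
Let $C_0$ denote the continuous functions on $\mathbb R^N$ vanishing at infinity.

**Theorem 3.** *Let $U$ be bounded and continuous, and let $f\in C[0,\infty)$ with $f(t)=O(t)$ at $0$. If $0\le u\in H^s\cap C_0$ and $Lu+Uu\ge f(u)$ weakly, then*
$$\int F(u)-\frac12\int U^\sharp u^2\le\frac{N-2s}{2N}[u]^2.$$

For constant $U$, equality is the Pohozaev identity, so the constant is sharp.

**Scope.** We do not treat $x$-dependent nonlinearities or potentials without a finite limit, which [S1] also considers. We do not know whether Theorem 1 holds when both (A) and (B) fail.

## 2. Preliminaries

We write $|\cdot|_q$ for the $L^q$ norm. For $a\ge1$ put $f_a=f/a$, $g_a(t)=f_a(t)-mt$, $G_a(t)=\int_0^tg_a$ and
$$J_a(u)=\tfrac a2\|u\|^2-\int F(u).$$
Let $c(a)$ be the mountain pass level of $J_a$, and let $J_a^\infty$ be the functional with $V\equiv m$.

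We use three standard facts. If $\phi$ is Lipschitz and $\phi(0)=0$, then $[\phi(u)]\le\operatorname{Lip}(\phi)[u]$. The map $u\mapsto u_+$ is continuous on $H^s$. Finally, $\langle Lu_+,u_-\rangle\le0$, where $u=u_+-u_-$. The last fact gives
$$J_a(u_+)\le J_a(u),\qquad J_a(u\vee v)+J_a(u\wedge v)\le J_a(u)+J_a(v).\tag{2}$$
By dominated convergence and weak lower semicontinuity, $J_a$ attains its minimum on every order interval $\{0\le v\le u\}$ with $0\le u\in H^s$.

The semigroup $P_h=e^{-hL}$ is convolution with a smooth, positive, radially decreasing probability density $p_h$. If $s<1$, then $p_h(z)\asymp\min\{h^{-N/2s},h|z|^{-N-2s}\}$ by [BG]. Differentiating $\int\varphi P_hu$ in $h$, for $\varphi\ge0$, gives
$$Lu\ge\phi\in L^2\ \Rightarrow\ u-P_hu\ge\int_0^hP_\tau\phi\,d\tau,\qquad Lu\ge-Mu\ \Rightarrow\ u\ge e^{-Mh}P_hu.\tag{3}$$
If $u$ and $\phi$ are also bounded and continuous, the first implication yields
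$$\liminf_{h\downarrow0}\frac{u-P_hu}h\ge\phi\quad\text{at every point.}\tag{4}$$

**Lemma 4.** *Every nonzero critical point $u$ of $J_a$ or $J_a^\infty$ is positive and belongs to $C_0$.*

*Proof.* Testing with $u_-$ gives $u\ge0$. We now argue in the manner of Brezis–Kato. The operator $\mathcal K=(L+1)^{-1}$ has a positive integrable kernel bounded by $C|x|^{2s-N}$. Moreover $u\le\mathcal K(bu)$ with $b=C(1+u^{2^*-2})$.

Suppose $u\in L^q$ with $q\ge2^*$, and let $r<\infty$ satisfy $0\le1/q-1/r<2s/N$. Write $b=b_1+b_2$ with $b_i\ge0$, $b_2\in L^\infty$ and $|b_1|_{N/2s}$ small. By the Hardy–Littlewood–Sobolev inequality, $\mathcal Bv=\mathcal K(b_1v)$ is a contraction on both $L^q$ and $L^r$. By Young's inequality $\mathcal K(b_2u)\in L^r$, so $u\le\sum_j\mathcal B^j\mathcal K(b_2u)\in L^r$.

Thus $u\in L^q$ for all $2\le q<\infty$. Then $Lu+u\in L^q$ for large $q$, and $u=\mathcal K(Lu+u)\in C_0$. Finally $Lu\ge-Mu$ for some $M$, so $u>0$ by (3). ∎

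## 3. Proof of Theorem 3

The Pohozaev identity comes from contracting $u$ towards the origin. Instead, we slice each superlevel set into parallel segments and contract each segment towards its own midpoint. This variation decreases $u$, so it can be used on supersolutions.

**Step 1: two intervals.** For a bounded interval $A=(\alpha,\beta)$ with midpoint $x_A$, put $\mathcal T_A(\phi)=|A|\,(\phi(\alpha)+\phi(\beta))/2$. For $\phi\in C^1$,
$$\mathcal T_A(\phi)=\int_A\big(\phi(x)+(x-x_A)\phi'(x)\big)\,dx.$$
Let $k\in C^1(\mathbb R)$ be even and nonincreasing on $(0,\infty)$. Let $B$ be a second interval and $d=x_A-x_B$. Writing $z=x-y$, we obtain
$$\mathcal T_A(k*\mathbf 1_B)+\mathcal T_B(k*\mathbf 1_A)=\iint_{A\times B}\big(2k(z)+zk'(z)\big)\,dx\,dy-d\iint_{A\times B}k'(z)\,dx\,dy.$$
The function $\kappa=\mathbf 1_{A-x_A}*\mathbf 1_{B-x_B}$ is even and nonincreasing on $(0,\infty)$. Hence
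$$d\iint_{A\times B}k'(x-y)\,dx\,dy=d\int_0^\infty k'(z)\big(\kappa(z-d)-\kappa(z+d)\big)\,dz\le0.$$
This sign is the elementary fact behind continuous Steiner symmetrization [BLL, Br, CHVY]. Therefore
$$\mathcal T_A(k*\mathbf 1_B)+\mathcal T_B(k*\mathbf 1_A)\ge\iint_{A\times B}\big(2k(z)+zk'(z)\big)\,dx\,dy.\tag{5}$$

**Step 2: a test measure.** Fix a direction $\omega$, and take coordinates $x=(x_1,x')$ with $\omega=e_1$. For $0<t<u(x)$, let $(\alpha,\beta)$ be the component of $\{r:u(r,x')>t\}$ containing $x_1$. It is bounded, and $u=t$ at both endpoints. The functions $\alpha,\beta$ of $(x,t)$ are semicontinuous, hence Borel. Define a positive measure $\nu$ by
$$\int\phi\,d\nu=\int_{\mathbb R^N}\int_0^{u(x)}\frac{\phi(\alpha,x')+\phi(\beta,x')}2\,dt\,dx=\int_0^\infty\!\!\int\sum_A\mathcal T_A\big(\phi(\cdot,x')\big)\,dx'\,dt,$$
where $A$ runs over the components of $\{u(\cdot,x')>t\}$. For bounded Borel $b=b(x')$ we have, with absolute convergence,
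$$\int f(u)\,d\nu=\int F(u)\,dx,\qquad\int b\,u\,d\nu=\frac12\int b\,u^2\,dx.\tag{6}$$

Apply (5) with $k=p_h(\cdot,x'-y')$, with $A$ a component of $\{u(\cdot,x')>t\}$ and $B$ a component of $\{u(\cdot,y')>\tau\}$. Sum over $A,B$ and integrate in $x',y',t,\tau$. This gives
$$2\int P_hu\,d\nu\ge\iint u(x)u(y)\,(2p_h+z_1\partial_1p_h)(x-y)\,dx\,dy.$$
The right side converges absolutely, because $u\in L^2$ and $-z_1\partial_1p_h$ is nonnegative with integral $1$. The Fourier multiplier of $2p_h+z_1\partial_1p_h$ is $(1+2sh\,\xi_1^2|\xi|^{2s-2})e^{-h|\xi|^{2s}}$. Since $2\int u\,d\nu=|u|_2^2$, we get
$$\int\frac{u-P_hu}h\,d\nu\le\frac12\int\Big(\frac{1-e^{-h|\xi|^{2s}}}h-2s\,\xi_1^2|\xi|^{2s-2}e^{-h|\xi|^{2s}}\Big)|\hat u|^2\,d\xi.\tag{7}$$

**Step 3: the limit $h\downarrow0$.** As $u$ is bounded, $Lu\ge-Mu$ for some $M$. By (3), $(u-P_hu)/h\ge-Cu$ for $h\le1$, and $u\in L^1(\nu)$. We may therefore use Fatou's lemma and (4) on the left of (7), and dominated convergence on the right:
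$$\int\big(f(u)-Uu\big)\,d\nu\le\frac12\int\Big(1-2s\frac{(\xi\cdot\omega)^2}{|\xi|^2}\Big)|\xi|^{2s}|\hat u|^2\,d\xi.$$
The function $U_\omega(x)=\sup_rU(x+r\omega)$ dominates $U$ and depends only on $x'$. By (6), the left side is at least $\int F(u)-\frac12\int U_\omega u^2$. Now average over $\omega$, noting that $(\xi\cdot\omega)^2$ has mean $|\xi|^2/N$. ∎

## 4. The a priori bound

By (F2), fix $T>0$, $m'>m$ and $a_0>1$ with $F(T)/a_0>m'T^2/2$. We will decrease $a_0$ finitely many times. In this section $u$ is a nonzero critical point of $J_a$ with $1\le a\le a_0$. Constants $C$ do not depend on $u$ or $a$.

**Proposition 5.** *Assume* (A) *or* (B). *If $a_0$ is close enough to $1$, then for every $K>0$ the critical points with $J_a(u)\le K$ and $1\le a\le a_0$ form a bounded subset of $H^s$.*

Choose a bounded continuous $U\ge V$ with $U\to m$ at infinity, taking $U\equiv m$ if $V\le m$. If $N\ge2$, the proportion of lines through $x$ that meet a fixed ball tends to $0$ as $|x|\to\infty$. So $U^\sharp\to m$ at infinity in all cases. Set
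$$D=\tfrac12\big(U^\sharp-V+|V-m|\big),\qquad\mathcal D(u)=\int Du^2.$$
Then $D\ge0$ is bounded and tends to $0$ at infinity. If $V\le m$, then $D=m-V$.

**Lemma 6.** *We have*
$$\frac sN[u]^2\le\frac{J_a(u)}a+\mathcal D(u),\tag{8}$$
*and every $v\in H^s$ with $0\le v\le u$ satisfies*
$$\int G_a(v)\le\tfrac12[v]^2+\mathcal D(u).\tag{9}$$

*Proof.* Every critical point $w$ of $J_a$ satisfies $Lw+Uw\ge f_a(w)$. By Lemma 4 and Theorem 3,
$$\frac{J_a(w)}a\ge\frac sN[w]^2-\frac12\int(U^\sharp-V)w^2.\tag{10}$$
Taking $w=u$ gives (8).

For (9), let $H(x,t)=f_a(t)+(1-V(x))t$ and $\bar H(x,t)=H(x,t_+\wedge u(x))$. Since $|\bar H|$ is bounded by a multiple of $u\in L^2$, the functional
$$v\mapsto\tfrac12[v]^2+\tfrac12|v|_2^2-\int\!\!\int_0^{v(x)}\bar H(x,t)\,dt\,dx$$
has a global minimizer $w$, which solves $Lw+w=\bar H(x,w)$. Testing with $w_-$ gives $w\ge0$. Subtracting the equation for $u$ and testing with $(w-u)_+$ gives $w\le u$.

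Thus $w$ is a critical point of $J_a$ that minimizes $J_a$ on $\{0\le v\le u\}$. By (10), $J_a(v)/a\ge-\frac12\int(U^\sharp-V)u^2$ on this interval. This implies (9). ∎

**Lemma 7.** $\ \sup_x\int_{B_1(x)}u\le C$.

*Proof.* We first use the sliding method [BN] to show that $u$ cannot exceed $T$ throughout a large ball. Let
$$I_a(v)=\tfrac12[v]^2+\tfrac{m'}2|v|_2^2-\tfrac1a\int F(v).$$
By dilating a suitable cutoff function, we find $\rho>0$ and $v_0\in C_c^\infty(B_\rho)$ with $0\le v_0\le T$ and $I_a(v_0)<0$ for all $a\in[1,a_0]$. Let $\psi\ne0$ minimize $I_a$ on $\{0\le v\le v_0\}$. For $\varphi\ge0$ and $t>0$ we have $I_a(\psi-t\varphi)\ge I_a((\psi-t\varphi)_+)\ge I_a(\psi)$. Hence $L\psi+m'\psi\le f_a(\psi)$ in $\mathbb R^N$.

Choose $R$ with $V\le(m+m')/2$ outside $B_R$, and put $\psi_y=\psi(\cdot-y)$. The set
$$Y=\{y:\ |y|>R+\rho,\ \psi_y\le u\}$$
is relatively closed in $\{|y|>R+\rho\}$. We claim it is also open. For $y\in Y$, the function $z=u-\psi_y\ge0$ satisfies
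$$Lz\ge f_a(u)-f_a(\psi_y)+(m'-V)u-m'z.$$
On $B_\rho(y)$ we have $(m'-V)u\ge\delta$ for some $\delta>0$. By uniform continuity of $f$ on $[0,|u|_\infty]$, also $|f_a(u)-f_a(\psi_y)|\le\delta+Mz$ for some $M$. Outside $B_\rho(y)$ we have $z=u$. So $Lz\ge-M'z$ in $\mathbb R^N$, with $M'$ depending on $u$ and $y$.

By (3), $z\ge e^{-M'}P_1z$, and the right side has a positive lower bound on $B_\rho(y)$. Since $u$ is uniformly continuous, all points near $y$ belong to $Y$, proving the claim.

If $Y$ were nonempty, it would therefore be unbounded, contradicting $u\in C_0$. So $Y$ is empty. Since $\psi\le T\mathbf 1_{B_\rho}$, every ball of radius $\rho_1=R+2\rho+2$ contains a point where $u<T$.

If $s=1$, then $Lu\ge-Cu$ by (F1). Evaluating $u\ge e^{-C}P_1u$ at such a point bounds the integral of $u$ over the ball.

If $s<1$, let $\varphi$ be a translate of a fixed function in $C_c^\infty$, supported in $B_{2\rho_1}(x)$, with $0\le\varphi\le T$ and $\varphi=T$ on $B_{\rho_1}(x)$. The largest $\lambda$ with $\lambda\varphi\le u$ lies in $(0,1)$, and $u(x_*)=\lambda\varphi(x_*)\le T$ at some $x_*\in B_{2\rho_1}(x)$. By (4),
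$$\limsup_{h\downarrow0}\frac{P_h(u-\lambda\varphi)(x_*)}h\le|L\varphi|_\infty-\big(f_a(u)-Uu\big)(x_*)\le C.$$
Since $p_h\ge h/C$ on $B_{3\rho_1}$ for $h\le1$, we get $\int_{B_{\rho_1}(x)}(u-\lambda\varphi)\le C$. ∎

We record two consequences. Let $\bar u_r(x)$ be the mean of $u$ over $B_r(x)$, with $r\le1$. Lemma 7 gives $\bar u_r\le C_1r^{-N}$. Plancherel's theorem gives $|u(\cdot+z)-u|_2\le2|z|^s[u]$, so $|u-\bar u_r|_2\le2r^s[u]$. Put $T_1=2C_1$. Where $u>T_1$ we have $u\le2|u-\bar u_1|$, and hence
$$\int_{\{u>T_1\}}u^2\le C[u]^2.\tag{11}$$
Taking $r$ small gives $\int_{B_R}u^2\le\varepsilon[u]^2+C_{R,\varepsilon}$ for all $R,\varepsilon>0$. Since $D\to0$ at infinity, every measurable set $\Omega$ satisfies
$$\int_\Omega Du^2\le\varepsilon\int_\Omega u^2+\varepsilon[u]^2+C_\varepsilon.\tag{12}$$

*Proof of Proposition 5 under* (A). Condition (A) says that $g_1(\zeta)>0$. So there are $0<t_0<t_1<\zeta<t_2<t_3$ and $\delta>0$ such that, for all $a$ near $1$,
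$$g_a\ge\delta\ \text{ on }[t_0,t_3],\qquad G_a(t_2)\ge\delta,\qquad G_a(t)\le-\delta t^2\ \text{ on }[0,t_1].$$
Put $X=[u]^2+\mathcal D(u)$. Test the equation $Lu=g_a(u)+(m-V)u$ with $\chi(u)$, where $\chi$ is Lipschitz and $\mathbf 1_{[t_1,t_2]}\le\chi\le\mathbf 1_{[t_0,t_3]}$. Since $\chi(u)\le u/t_0$, this gives
$$|\{t_1\le u\le t_2\}|\le CX.\tag{13}$$

Let $\phi$ be continuous, zero on $[0,t_1]$, affine on $[t_1,t_2]$, and equal to $t$ for $t\ge t_2$. Apply (9) to $v=\phi(u)\wedge t_2$ and to $v=\phi(u)$. With (13), these give respectively
$$|\{u>t_2\}|\le CX,\qquad\int_{\{u>t_2\}}G_a(u)\le CX.\tag{14}$$
Now $K\ge J_a(u)/a\ge-\int G_a(u)-\mathcal D(u)$. Therefore
$$\delta\int_{\{u<t_1\}}u^2\le K+\mathcal D(u)+\int_{\{u\ge t_1\}}G_a(u)\le K+CX.$$
Together with (11), (13) and (14), this gives $|u|_2^2\le C(K+X)$. By (8),
$$[u]^2+|u|_2^2\le C\big(K+\mathcal D(u)\big).$$
By (12) with small $\varepsilon$, the term $\mathcal D(u)$ can be absorbed on the left, up to a constant. ∎

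*Proof of Proposition 5 under* (B). Here $D=m-V$. Put $Z=1+[u]^2$, and choose $\delta>0$ with $g_a(t)\le-mt/2$ on $[0,2\delta]$. Testing with $\chi(u)$, where $\chi(t)=t\wedge(2\delta-t)_+$, gives
$$\frac m2\int u\chi(u)\le[u]^2+\int Du\chi(u).$$
Since $u\chi(u)\le\delta^2$, and $D\le m/4$ outside a ball, we obtain
$$\int_{\{u\le\delta\}}u^2\le CZ.\tag{15}$$

We claim that $E=\{u>\delta\}$ satisfies
$$|E|^{1-\sigma/N}\le CZ.\tag{16}$$
If $\sigma=2s$, this follows from Sobolev's inequality. Otherwise $\sigma=1$, and we may assume $|E|\ge1$. The function $d(z)=|\{x\in E:x+z\notin E\}|$ is subadditive. For $|z|\le1$, (15) gives
$$d(z)\le|\{\delta/2<u\le\delta\}|+4\delta^{-2}|u(\cdot+z)-u|_2^2\le CZ.$$
Hence $d(z)\le C(1+|z|)Z$ for all $z$. Since $\int(|E|-d(z))\,dz=|E|^2$, the centered ball of volume $2|E|$ contains a point with $d(z)\ge|E|/2$. Thus $|E|\le C|E|^{1/N}Z$, which is (16).

By (B), the decreasing rearrangement of $D$ satisfies $D^*(r)=o(r^{-\sigma/N})$ as $r\to\infty$. Since $\sigma<N$,
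$$\int_ED\le\int_0^{|E|}D^*\le\varepsilon|E|^{1-\sigma/N}+C_\varepsilon.$$
Use this and (16) on $\{\delta<u\le T_1\}$, and use (11), (12) and (15) on the complement. We get $\mathcal D(u)\le C\varepsilon Z+C_\varepsilon$. Now (8) bounds $[u]$, and then (15) and Sobolev's inequality bound $|u|_2$. ∎

## 5. The problem at infinity

Let $\mathcal G(v)=\int G(v)$, so that $J^\infty(v)=\frac12[v]^2-\mathcal G(v)$. By (F1) and Sobolev's inequality,
$$\tfrac m4|v|_2^2+\mathcal G(v)\le C[v]^{2^*}.\tag{17}$$
As in [BL], consider $S=\inf\{[v]^2:\mathcal G(v)\ge1\}$. It is finite by (F2) and positive by (17).

A minimizing sequence is bounded in $H^s$. Since symmetric decreasing rearrangement does not increase $[\cdot]$ (see [AL]), we may take it nonnegative and radially decreasing. Then $v_n\le C|x|^{-N/2}$, so by (F1), $\int F(v_n)$ passes to the weak limit. Thus there is a minimizer $v_*$, and dilation shows that $\mathcal G(v_*)=1$.

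Dilation also gives
$$J^\infty(v)\ge\Theta(\mathcal G(v))\quad\text{if }\mathcal G(v)\ge0,\qquad\text{where }\ \Theta(b)=\tfrac12Sb^{1-2s/N}-b.\tag{18}$$
The function $\Theta$ has a unique maximum point $b_*$, and $\Theta(b_*)=\frac{2s}{N-2s}b_*$. By (18), every path from $0$ to $\{J^\infty<0\}$ crosses $\{\mathcal G=b_*\}$. On the other hand, $J^\infty(v_*(\cdot/\theta))=\Theta(\theta^N)$. Hence $c_\infty=\Theta(b_*)$.

The next lemma is usually derived from the Pohozaev identity, whose standard proofs require extra regularity of $f$ when $s\le1/2$. We use only Theorem 3.

**Lemma 8.** *For $1\le a\le a_0$, every nonzero critical point $w$ of $J_a^\infty$ satisfies $J_a^\infty(w)\ge c_\infty$.*

*Proof.* The mountain pass level of $J_a^\infty$ is at least $c_\infty$, and $f/a$ satisfies (F1)–(F2). So it suffices to treat $a=1$. Write $g=g_1$, and suppose $J^\infty(w)<d<c_\infty$.

Theorem 3 gives $J^\infty(w)\ge\frac{2s}{N-2s}\mathcal G(w)$. Hence $w$ belongs to
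$$\mathcal W=\{v:\ J^\infty(v)\le d,\ \mathcal G(v)<b_*\}.$$
On $\mathcal W$ we have $[v]^2\le2(d+b_*)$ and $\mathcal G(v)\ge-d$. So (17) gives a bound $|v|_2^2\le\Lambda$ on $\mathcal W$. Choose $\eta>0$ with $\Theta>d$ on $[b_*,b_*+\eta]$, and $\varepsilon>0$ with $J^\infty(w)+2\varepsilon\Lambda\le d$.

For a small vector $z\ne0$, put $w_k=\max_{0\le j\le k}w(\cdot+jz)$. At each point, $(w_k-P_hw_k)/h$ is at most the same expression for a translate attaining the maximum. Letting $h\downarrow0$ gives $Lw_k\le g(w_k)$. Also
$$0\le w_{k+1}-w_k\le|w(\cdot+(k+1)z)-w(\cdot+kz)|,$$
so these increments tend to $0$ in $L^2\cap L^\infty$ as $z\to0$, uniformly in $k$.

By continuity of $f$ and $f(t)=o(t)$, we have $g(\beta)-g(t)\le\varepsilon\beta$ whenever $0\le t\le\beta\le|w|_\infty$ and $\beta-t$ is small enough. For small $z$ it follows that
$$\tfrac12[w_{k+1}]^2-\tfrac12[w_k]^2\le\int g(w_{k+1})(w_{k+1}-w_k)\le\mathcal G(w_{k+1})-\mathcal G(w_k)+\varepsilon\big(|w_{k+1}|_2^2-|w_k|_2^2\big).$$
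Summing gives $J^\infty(w_k)\le J^\infty(w)+\varepsilon|w_k|_2^2$ for all $k$.

Suppose $w_k\in\mathcal W$. Then $|w_{k+1}|_2^2\le|w_k|_2^2+|w|_2^2\le2\Lambda$, so $J^\infty(w_{k+1})\le d$. For $z$ small, independently of $k$,
$$|\mathcal G(w_{k+1})-\mathcal G(w_k)|\le C\sqrt\Lambda\,|w_{k+1}-w_k|_2<\eta.$$
By (18) and the choice of $\eta$, this forces $\mathcal G(w_{k+1})<b_*$. Thus every $w_k$ lies in $\mathcal W$. But $|w_k|_2\to\infty$, a contradiction. ∎

## 6. Proof of Theorem 1

We first give the usual splitting lemma (compare [JT2]), with a proof for continuous $f$.

**Lemma 9.** *Let $(u_n)$ be a bounded Palais–Smale sequence for $J_a$ at level $d$. Along a subsequence, there are a critical point $u$ of $J_a$, nonzero critical points $w_1,\dots,w_k$ of $J_a^\infty$ with $k\ge0$, and points $y_n^j$, such that*
$$u_n-u-\sum_jw_j(\cdot-y_n^j)\to0\ \text{ in }H^s,\qquad d=J_a(u)+\sum_jJ_a^\infty(w_j).$$

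*Proof.* If $v_n\rightharpoonup0$ and $w\in H^s$, then
$$f(v_n+w)-f(v_n)-f(w)\to0\ \text{ in }H^{-s},\qquad F(v_n+w)-F(v_n)-F(w)\to0\ \text{ in }L^1.\tag{19}$$
Indeed, for Lipschitz $f$ with $f(0)=0$, both the square of the first expression and the modulus of the second are at most $C|v_n||w|$, whose integral tends to $0$. A general $f$ satisfying (F1) differs from such a function by at most $\varepsilon(|t|+|t|^{2^*-1})$, with $\varepsilon$ arbitrarily small.

A weak limit $u$ of $(u_n)$ is a critical point of $J_a$. Put $v_n=u_n-u$, so that $(V-m)v_n\to0$ in $L^2$. By (19), $(v_n)$ is a Palais–Smale sequence for $J_a^\infty$ at level $d-J_a(u)$.

If $v_n\not\to0$, then $\int f(v_n)v_n\not\to0$. Lions' lemma [S1, Section II] states that a bounded sequence in $H^s$ with $\sup_y\int_{B_1(y)}v_n^2\to0$ tends to $0$ in $L^q$ for $2<q<2^*$. So suitable translates of $v_n$ converge weakly to a nonzero critical point $w_1$ of $J_a^\infty$.

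Subtract this profile, use (19), and repeat. Each step lowers $\lim([v_n]^2+m|v_n|_2^2)$ by $[w_j]^2+m|w_j|_2^2$, which is bounded away from zero by (F1). Hence the process stops. ∎

Our hypotheses do not exclude solutions of negative energy, so $d<c_\infty$ alone does not force $k=0$. To deal with this, define
$$\mathcal E_a(u)=\min\{J_a(z):\ 0\le z\le u_+\}\le\min\{0,J_a(u)\}.$$

**Lemma 10.** *Let $1\le a\le a_0$.*

1. *On bounded sets, $\mathcal E_a$ is Lipschitz and $|\mathcal E_a-\mathcal E_1|\le C(a-1)$.*
2. *If a path $\gamma$ has $\gamma(0)=0$ and $\mathcal E_a(\gamma(1))<0$, then $\max J_a\circ\gamma\ge c(a)$.*
3. *A bounded Palais–Smale sequence for $J_a$ at level $d$ with $\liminf\mathcal E_a(u_n)>d-c_\infty$ has a convergent subsequence.*

*Proof.* (1) A minimizer $z$ satisfies $\frac12\|z\|^2\le\int F(z)\le C(|u|_2^2+|u|_{2^*}^{2^*})$, so it stays bounded when $u$ does. This gives the estimate in $a$. For another function $u'$, the function $(z-|u-u'|)_+$ is admissible for $\mathcal E_a(u')$. By (2), its energy is at most $J_a(z-|u-u'|)\le J_a(z)+C\|u-u'\|$.

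(2) Let $z$ realize $\mathcal E_a(\gamma(1))$. Follow $\gamma(t)_+$ from $0$ to $\gamma(1)_+$, and then follow $\gamma(t)_+\vee z$ backwards from $\gamma(1)_+$ to $z$. This path ends at negative energy. By (2) and the minimality of $z$,
$$J_a(\gamma_+\vee z)\le J_a(\gamma_+)+J_a(z)-J_a(\gamma_+\wedge z)\le J_a(\gamma_+)\le J_a(\gamma).$$

(3) Apply Lemma 9. Since $u\ge0$ and all $w_j\ge0$, part 1 and Lemma 8 give $\limsup\mathcal E_a(u_n)\le J_a(u)\le d-kc_\infty$. Hence $k=0$. ∎

We use the quantitative deformation lemma [W, Lemma 2.3] in the following form. Let $\Sigma\subset H^s$ and $\varepsilon,\delta>0$. Suppose $\|J_a'\|\ge8\varepsilon/\delta$ on
$$\mathcal O=\{u:\ |J_a(u)-d|\le2\varepsilon,\ \operatorname{dist}(u,\Sigma)\le2\delta\}.$$
Then there is a continuous map $\Psi$ that fixes all points outside $\mathcal O$, moves points by at most $\delta$, does not increase $J_a$, and sends $\Sigma\cap\{J_a\le d+\varepsilon\}$ into $\{J_a\le d-\varepsilon\}$.

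**Step 1: comparison of levels.** By (F1), $J(u)\ge\frac14\|u\|^2$ near $0$, so $c>0$. Take $\theta_1$ with $\Theta(\theta_1^N)<0$. Consider the path $\gamma_y(\theta)=v_*((\cdot-y)/\theta)$ for $0<\theta\le\theta_1$, with $\gamma_y(0)=0$. Then
$$J(\gamma_y(\theta))=\Theta(\theta^N)+\frac12\int(V-m)\gamma_y(\theta)^2.$$
Letting $|y|\to\infty$ gives $c\le c_\infty$.

In case 1 of the theorem, the last term is nonpositive, and for suitable $y$ it is negative at $\theta=b_*^{1/N}$. In case 2, with $y=x_0/\varepsilon$, it converges uniformly in $\theta$ to $\frac12(V(x_0)-m)\theta^N|v_*|_2^2$ as $\varepsilon\to0$. In both cases $c<c_\infty$.

From now on assume $c<c_\infty$. The function $c(a)$ is nondecreasing. It tends to $c$ as $a\downarrow1$, since a path admissible for $J$ is admissible for $J_a$ when $a$ is near $1$. Decreasing $a_0$, fix $\eta>0$ with $c(a_0)+\eta<c_\infty$.

**Step 2: solutions for almost every $a$.** We adapt the monotonicity trick of Struwe and Jeanjean [Je]. Let $a\in(1,a_0)$ be a point where $c(\cdot)$ is differentiable, and put $M=c'(a)+1$. For large $n$, choose a path $\gamma_n$ admissible for $J_{a+1/n}$ with
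$$\max J_{a+1/n}\circ\gamma_n\le c(a)+M/n.$$
Stop $\gamma_n$ at the first time that $\mathcal E_a=-\eta$, if there is one. Along the resulting path $\mathcal E_a\ge-\eta$, and its endpoint satisfies either $J_a<0$ or $\mathcal E_a=-\eta$.

Let $\Sigma_n$ be the set of points of this path where $J_a\ge c(a)-M/n$. Since $J_{a+1/n}-J_a=\|\cdot\|^2/(2n)$, we have $\|u\|^2\le4M$ on $\Sigma_n$.

Suppose that, for some large $n$, the hypothesis of the deformation lemma holds with $\Sigma=\Sigma_n$, $d=c(a)$, $\varepsilon=M/n$ and $\delta=n^{-1/2}$. The deformed path starts at $0$ and lies in $\{J_a<c(a)\}$. Its endpoint is either fixed, or is moved by at most $n^{-1/2}$ from a point of bounded norm with $\mathcal E_a=-\eta$. By Lemma 10(1), $\mathcal E_a<0$ at the new endpoint. This contradicts Lemma 10(2).

So the hypothesis fails for all large $n$. This yields a bounded Palais–Smale sequence at level $c(a)$ with $\operatorname{dist}(u_n,\Sigma_n)\to0$, and hence $\liminf\mathcal E_a(u_n)\ge-\eta$. Lemma 10(3) gives $u_a$ with
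$$J_a'(u_a)=0,\qquad J_a(u_a)=c(a),\qquad\mathcal E_a(u_a)\ge-\eta.$$

**Step 3: $c$ is a critical value.** Let $a\downarrow1$ along such points. By Proposition 5, the $u_a$ are bounded. They therefore form a Palais–Smale sequence for $J$ at level $c$, and $\liminf\mathcal E_1(u_a)\ge-\eta>c-c_\infty$ by Lemma 10(1). By Lemma 10(3), a subsequence converges to a critical point at level $c>0$.

**Step 4: a ground state.** Let $c_0\le c$ be the infimum of $J$ over nonzero solutions. A minimizing sequence is bounded by Proposition 5, so $c_0>-\infty$. Its norms are bounded away from zero by (F1). Lemma 9 gives
$$c_0=J(u)+\sum_{j=1}^kJ^\infty(w_j).$$
If $u=0$, then $k\ge1$, so $c_0\ge c_\infty$ by Lemma 8, which is false. Thus $u\ne0$ and $J(u)\le c_0$. So $u$ is a ground state, and it is positive by Lemma 4. ∎
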